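\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\emax}{e_{\max}}
\title{On the rate of convergence and the large alphabet limit of the length of the longest common and increasing subsequences in random words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $LCI_n$ be the length of the longest common and weakly increasing subsequences of $d\ge2$ independent words of length $n$, each having i.i.d.\ letters with its own distribution on $\{1,\dots,m\}$. For fixed $m$, the standardized $LCI_n$ is shown to converge to an explicit max--min Brownian functional at the rate $n^{-1/4}$, up to logarithms, in the Kolmogorov and Wasserstein distances. The exponent $1/4$ is optimal, which rules out a faster rate suggested by Deslandes and Houdr\'e. For growing alphabets we obtain Tracy--Widom fluctuations. With uniform letters, these hold whenever $m\to\infty$ and $m\le n^{3/20-\varepsilon}$.
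\end{abstract}

\section{Introduction and preliminary results}

\subsection{Introduction}

We study the fluctuations of the longest weakly increasing word that is a subsequence of several random words. Throughout, $d\ge2$ and $X^r_1\cdots X^r_n$, $r=1,\dots,d$, are independent words. The letters of the $r$th word are i.i.d.\ with values in $\{1,\dots,m\}$, $m\ge2$, and $\Pb(X^r_j=i)=p^r_i>0$. Let $\N=\{0,1,\dots\}$, and write $|x|$ for the sum of the coordinates of a nonnegative vector $x$. Call $x\in\N^m$ \emph{admissible} if $1^{x_1}2^{x_2}\cdots m^{x_m}$ is a subsequence of each of the $d$ words. Then
\[
LCI_n=\max\{|x|: x\text{ is admissible}\}.
\]

For two words, the limiting law was studied for binary letters in \cite{HLM} and for uniform letters in \cite{BH17}. Deslandes and Houdr\'e then treated arbitrary distributions.

\begin{thm}[{\cite[Theorem 2.1]{DH1}}]\label{old1}
Let $d=2$, and let $m,p^1,p^2$ be fixed. There is a constant $\emax>0$ such that $Z_n:=(LCI_n-n\emax)/\sqrt n$ converges in distribution to a functional $Z$ of two independent multidimensional Brownian motions.
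\end{thm}

The functional takes three different forms, called Cases a), b1) and b2), which are recalled in Section~\ref{sec:two}. The same authors later made their result quantitative.

\begin{thm}[{\cite[Section 3, (iv)]{DH2}}]\label{old2}
In the setting of Theorem~\ref{old1}, there is a coupling such that $\Pb(|Z_n-Z|>Cn^{-1/8})\le C/n$.
\end{thm}

It is observed in \cite{DH2} that the same proof gives any exponent smaller than $1/4$. A Kolmogorov bound is deduced there under the unproved assumption that $Z$ has a bounded density. It is also suggested that the rate might be improved to $(\log n)^2/\sqrt n$, which is the rate obtained there for a single word.

All these results keep the alphabet fixed. For a single word, a growing alphabet leads to the Tracy--Widom law \cite{J,BH10,DH2}, because the limiting functional is the largest eigenvalue of a Gaussian matrix (see \cite{HK} for Markov words). For two words, such a representation is only conjectured in \cite{DH1}, and we know of no limit theorem with a growing alphabet.

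We improve on Theorems~\ref{old1} and \ref{old2} in three ways.
\begin{itemize}
\item Theorem~\ref{main} gives one formula for the limit, valid for all $d$ and all distributions, together with unconditional Kolmogorov and Wasserstein bounds of order $n^{-1/4}$, up to logarithms. (An extension to more than two words is announced, without a statement, in \cite{DH1}.)
\item Theorem~\ref{sharp} shows that the exponent $1/4$ cannot be improved, already for two words. So the rate suggested in \cite{DH2} fails in general.
\item Theorem~\ref{tw} lets the alphabet grow polynomially in $n$, and identifies the limit as the Tracy--Widom distribution. Its proof also gives an asymptotic form of the random matrix conjecture of \cite{DH1}.
\end{itemize}
A power of $\log n$ remains between our upper and lower bounds, and we do not claim that the range of alphabet sizes in Theorem~\ref{tw} is optimal.

The rest of this section sets up a representation of $LCI_n$, a coupling, and the linear program giving $\emax$. Section~\ref{sec:fixed} deals with fixed alphabets and Section~\ref{sec:grow} with growing ones. Section~\ref{sec:gen} recovers Theorem~\ref{old1} and settles two further points raised in \cite{DH1}: the limit can depend on the order of the letters, and the convergence extends to dependent letters.

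\subsection{Probability}

Below, $\|\cdot\|$ is the supremum norm, for vectors as well as for families of functions, and $\one=(1,\dots,1)\in\R^d$. The constants $c,C>0$ may change from line to line.

For an integer $0\le t\le n$, let $N^r_i(t)$ be the number of letters $i$ in $X^r_1\cdots X^r_t$. Extend $N^r_i$ to a continuous function on $[0,\infty)$, affine between consecutive integers and of slope $p^r_i$ on $[n,\infty)$. Set
\[
S^r_i(t)=\frac{N^r_i(t)}{p^r_i}-t,
\]
so that $S^r_i(0)=0$ and $S^r_i$ is constant on $[n,\infty)$.

As in \cite{BH17}, we parametrize subsequences by their numbers of letters. For $x\in\N^m$, let $\tau^r_0(x)=0$ and
\[
\tau^r_i(x)=\min\{t\ge\tau^r_{i-1}(x): N^r_i(t)-N^r_i(\tau^r_{i-1}(x))=x_i\}.
\]
As long as they do not exceed $n$, these are the positions at which the successive blocks end in the leftmost embedding of $1^{x_1}\cdots m^{x_m}$. Hence
\begin{equation}\label{adm}
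x\text{ is admissible}\iff \tau^r_m(x)\le n\text{ for all }r.
\end{equation}
For $x\in\R_+^m$, let $t^r_i(x)=\sum_{j\le i}x_j/p^r_j$. For $x\in\N^m$, dividing the equation defining $\tau^r_j=\tau^r_j(x)$ by $p^r_j$ and summing gives
\begin{equation}\label{ident}
t^r_i(x)=\tau^r_i+\sum_{j\le i}\left(S^r_j(\tau^r_j)-S^r_j(\tau^r_{j-1})\right).
\end{equation}

We use the same strong approximation as \cite{DH2}.

\begin{lem}\label{coupling}
Let $q\ge1$ and $n\ge m$. The words can be defined together with independent standard Brownian motions $B^r_i$, $r\le d$, $1\le i\le m$, and an event $\Omega_n$, such that $\Pb(\Omega_n^c)\le Cn^{-q}$ and the following holds on $\Omega_n$. With $B^r_0:=\sum_{i=1}^m\sqrt{p^r_i}B^r_i$, for all $r$ and all $s,t\in[0,n]$,
\begin{align}
\left|p^r_iS^r_i(t)-\sqrt{p^r_i}B^r_i(t)+p^r_iB^r_0(t)\right|&\le C(\log n)^2,&&1\le i\le m,\label{kmt}\\
|B^r_i(t)-B^r_i(s)|&\le C\sqrt{(1+|t-s|)\log n},&&0\le i\le m,\label{modB}\\
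p^r_i|S^r_i(t)-S^r_i(s)|&\le C\left(\sqrt{p^r_i|t-s|\log n}+(\log n)^2\right),&&1\le i\le m.\label{modS}
\end{align}
Here $C$ depends only on $q$ and $d$.
\end{lem}

\begin{proof}
Fix $r$ and drop it from the notation. By the Kiefer process approximation of \cite{KMT}, in the form given in \cite[Lemma 2.1]{DH2}, there is a Brownian motion $(K_i)_{i\le m}$ with covariance $p_i\delta_{ij}-p_ip_j$ such that $\max_i\sup_{t\le n}|p_iS_i(t)-K_i(t)|\le Cq(\log n)^2$, with probability at least $1-2n^{-q}$ and with $C$ universal. Take an independent standard Brownian motion $B_0$ and set $B_i=(K_i+p_iB_0)/\sqrt{p_i}$. Computing covariances shows that $B_1,\dots,B_m$ are independent and standard, and $\sum_i\sqrt{p_i}B_i=B_0$ since $\sum_iK_i=0$. Doing this independently for each $r$ gives \eqref{kmt}.

The bound \eqref{modB} follows from the Gaussian tail bound, applied to increments between integers and to oscillations on unit intervals, and from a union bound over $O(n^3)$ events. Finally, \eqref{kmt} and \eqref{modB} imply \eqref{modS}.
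\end{proof}

\subsection{Asymptotic mean and duality}

For two words, $\emax$ is expressed in \cite{DH1} as the value of a linear program. We use that program together with its dual:
\[
\emax:=\max\{|u|:u\in\R_+^m,\ t^r_m(u)\le1\text{ for all }r\}
=\min\Big\{|y|:y\in\R_+^d,\ \sum_r\frac{y_r}{p^r_i}\ge1\text{ for all }i\Big\}.
\]
Clearly $0<\emax\le1$. Let $L$ be the set of maximizers $u$ and $D$ the set of minimizers $y$. Both are nonempty compact polytopes. Set
\[
g(a)=\min_{y\in D}y\cdot a,\qquad a\in\R^d.
\]
The function $g$ is nondecreasing in each coordinate, positively homogeneous and $1$-Lipschitz for $\|\cdot\|$. Moreover, $g(a+h\one)=g(a)+h\emax$ for $h\in\R$.

The next lemma collects classical facts on the sensitivity of linear programs.

\begin{lem}\label{lp}
There is $C_0\ge1$, depending only on the $p^r_i$, with the following properties.
\begin{enumerate}
\item[(i)] If $x\in\R^m_+$, $b\in\R^d$ and $t^r_m(x)\le n+b_r$ for all $r$, then $|x|\le n\emax+g(b)$.
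\item[(ii)] If $x\in\R^m_+$, $\rho\ge0$, $t^r_m(x)\le n+\rho$ for all $r$, and $|x|\ge n\emax-\rho$, then $\|x-nu\|\le C_0\rho$ for some $u\in L$.
\item[(iii)] If $u\in L$ and $\|b\|\le n/C_0$, there is $x\in\R_+^m$ with $t^r_m(x)\le n+b_r$ for all $r$, $|x|\ge n\emax+g(b)$ and $\|x-nu\|\le C_0\|b\|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y\in D$, we have $|x|\le\sum_ry_rt^r_m(x)\le n\emax+y\cdot b$, which is (i).

Hoffman's theorem \cite{Hof} states that if a system of linear inequalities has a solution, then the distance from any point to the solution set is at most a constant times the largest violation at that point, the constant depending only on the matrix of the system. We apply it to
\begin{equation}\label{system}
x\ge0,\qquad t^r_m(x)\le n+b_r\text{ for all }r,\qquad |x|\ge n\emax+g(b).
\end{equation}
For $b=0$ the solution set is $nL$, and (ii) follows.

For (iii), the point $nu$ violates \eqref{system} by at most $\|b\|$, so it suffices to show that \eqref{system} has a solution. By duality, the maximum of $|x|$ under the first two sets of constraints is the minimum of $n|y|+y\cdot b$ over the vertices $y$ of the dual polyhedron. There are finitely many vertices, and those outside $D$ satisfy $|y|\ge\emax+c$. So for $\|b\|/n$ small enough, the minimum is attained in $D$ and equals $n\emax+g(b)$.
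\end{proof}

\section{The limiting law and the rate of convergence}\label{sec:fixed}

In this section $d$, $m$ and the $p^r_i$ are fixed, and constants may depend on them. As before, $Z_n=(LCI_n-n\emax)/\sqrt n$.

\subsection{Statement of the theorems}

For a family $w=(w^r_i)$ of continuous functions and $x\in\R_+^m$, define $A(w,x)\in\R^d$ and $\Psi(w)\in\R$ by
\[
A^r(w,x)=\sum_{i=1}^m\left(w^r_i(t^r_i(x))-w^r_i(t^r_{i-1}(x))\right),\qquad \Psi(w)=\max_{u\in L}g(A(w,u)).
\]
The functional $\Psi$ only involves $w$ on $[0,1]$. It is positively homogeneous and $2m$-Lipschitz. We write $\mathcal K$ for the Kolmogorov distance and $\mathcal W_q$ for the $L^q$-Wasserstein distance between the laws of two random variables.

\begin{thm}\label{main}
Let $W^1,\dots,W^d$ be independent $m$-dimensional Brownian motions with $\mathrm{Cov}(W^r_i(1),W^r_j(1))=\delta_{ij}/p^r_i-1$, and let
\begin{equation}\label{defZ}
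Z=\Psi(W)=\max_{u\in L}\,\min_{y\in D}\,\sum_{r=1}^dy_r\sum_{i=1}^m\left(W^r_i(t^r_i(u))-W^r_i(t^r_{i-1}(u))\right).
\end{equation}
Then, for all $n\ge2$ and $q\ge1$,
\[
\mathcal K(Z_n,Z)\le C\,\frac{(\log n)^{5/4}}{n^{1/4}},\qquad \mathcal W_q(Z_n,Z)\le C_q\,\frac{(\log n)^{1/2}}{n^{1/4}}.
\]
\end{thm}

\begin{thm}\label{sharp}
Let $d=2$, $m=11$, and
\[
p^1=\left(\tfrac13,\tfrac13,\tfrac16,\tfrac1{48},\dots,\tfrac1{48}\right),\qquad p^2=\left(\tfrac1{12},\tfrac1{12},\tfrac16,\tfrac1{12},\dots,\tfrac1{12}\right).
\]
There is $c>0$ such that $\mathcal K(Z_n,Z)\ge cn^{-1/4}$ and $\mathcal W_1(Z_n,Z)\ge cn^{-1/4}$ for all large $n$.
\end{thm}

\subsection{Proof of Theorem~\ref{main}}

Two lemmas are needed. The first holds for arbitrary deterministic words and is proved in the next subsection. Let
\[
R=1+2m\|S\|,\qquad \omega(h)=\max_{r,i}\sup_{|t-s|\le h}|S^r_i(t)-S^r_i(s)|.
\]

\begin{lem}\label{key}
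There is $C$, depending only on the $p^r_i$, such that for any $d$ words of length $n$ with $R\le n/C$,
\[
\left|LCI_n-n\emax-\Psi(S(n\,\cdot))\right|\le C\left(1+\omega(CR)\right).
\]
\end{lem}

The second lemma replaces the density assumption of \cite{DH2}. Its proof is in the Appendix.

\begin{lem}\label{anti}
For all $z\in\R$ and $0<\varepsilon\le1/2$, $\Pb(z<Z\le z+\varepsilon)\le C\varepsilon\sqrt{\log(1/\varepsilon)}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $n$ is large. Apply Lemma~\ref{coupling} with $2q$ in place of $q$, and set
\[
W^r_i(t)=n^{-1/2}\left(B^r_i(nt)/\sqrt{p^r_i}-B^r_0(nt)\right),\qquad t\in[0,1].
\]
This process has the required law. On $\Omega_n$, we have
\[
\|S(n\,\cdot)-\sqrt nW\|\le C(\log n)^2,\qquad \|W\|\le C\sqrt{\log n},\qquad R\le C\sqrt n\,(1+\|W\|).
\]
So Lemma~\ref{key} applies. Together with \eqref{modS} and the Lipschitz property of $\Psi$, it gives
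\begin{equation}\label{close}
|Z_n-Z|\le Cn^{-1/4}(\log n)^{1/2}(1+\|W\|)^{1/2}\qquad\text{on }\Omega_n.
\end{equation}
Now $|Z_n|\le\sqrt n$, $|Z|\le2m\|W\|$, and $\|W\|$ has finite moments of all orders. By the Cauchy--Schwarz inequality, the contribution of $\Omega_n^c$ to $\E|Z_n-Z|^q$ is at most $C_qn^{-q/2}$. The Wasserstein bound follows.

Next, on $\Omega_n$ the right-hand side of \eqref{close} is at most $\varepsilon:=Cn^{-1/4}(\log n)^{3/4}$. Hence
\[
\mathcal K(Z_n,Z)\le\Pb(\Omega_n^c)+\sup_z\Pb(z<Z\le z+\varepsilon),
\]
and Lemma~\ref{anti} concludes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{key}}

\subsubsection{Removing the random times}

Let $x\in\N^m$. By \eqref{ident}, $|\tau^r_i(x)-t^r_i(x)|\le R$ for all $r$ and $i$. Using this in \eqref{ident} again,
\[
|\tau^r_m(x)-t^r_m(x)+A^r(S,x)|\le2m\,\omega(R).
\]
Let $C_1=(C_0+1)(m+5)$, $C_2=C_1\max_r\sum_i1/p^r_i$ and $\eta=4m\,\omega(C_2R)$. Since $\omega\le2\|S\|$, we have $\eta\le4R$. If $u\in L$ and $\|x-nu\|\le C_1R$, then $|t^r_i(x)-t^r_i(nu)|\le C_2R$, and therefore
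\begin{equation}\label{linear}
|\tau^r_m(x)-t^r_m(x)+A^r(S,nu)|\le\eta\qquad\text{for all }r.
\end{equation}
Assume from now on that $5C_0R\le n$, and write $\psi=\Psi(S(n\,\cdot))=\max_{u\in L}g(A(S,nu))$. Note that $\|A(S,nu)\|\le R$, so $|\psi|\le R$.

\subsubsection{The lower bound}

Let $u\in L$ attain the maximum defining $\psi$, and let $b=A(S,nu)-\eta\one$, so that $\|b\|\le5R$. Take the vector given by Lemma~\ref{lp}(iii), and round its coordinates down to obtain $x\in\N^m$. Then $\|x-nu\|\le5C_0R+1\le C_1R$ and $t^r_m(x)\le n+b_r$. By \eqref{linear}, $\tau^r_m(x)\le n$ for all $r$, so $x$ is admissible by \eqref{adm}. Thus
\begin{equation}\label{low}
LCI_n\ge n\emax+g(b)-m\ge n\emax+\psi-\eta-m.
\end{equation}

\subsubsection{The upper bound}

Let $x$ be admissible with $|x|=LCI_n$. Then $t^r_m(x)\le n+R$ for all $r$, and \eqref{low} gives $|x|\ge n\emax-(m+5)R$. By Lemma~\ref{lp}(ii), there is $u\in L$ with $\|x-nu\|\le C_1R$. By \eqref{adm} and \eqref{linear}, $t^r_m(x)\le n+A^r(S,nu)+\eta$ for all $r$. So Lemma~\ref{lp}(i) yields $LCI_n\le n\emax+\psi+\eta$, and the lemma is proved.\qed

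\subsection{Proof of Theorem~\ref{sharp}}

In this example only the letter $3$ contributes at first order. When the first word has fewer $3$'s than the second, it pays to begin with about $\sqrt n$ copies of the letter $1$ or of the letter $2$. Choosing the better of these two options gains an amount of order $n^{1/4}$, which the limit does not record.

\subsubsection{The limit}

The dual constraints reduce to $3y_1+12y_2\ge1$ and $6y_1+6y_2\ge1$. So $\emax=1/6$, and $D$ is the segment with endpoints $(0,1/6)$ and $(1/9,1/18)$. At $(1/12,1/12)\in D$, only the constraint of the letter $3$ is an equality. By complementary slackness, $L=\{(0,0,1/6,0,\dots,0)\}$. Therefore
\[
Z=f(G_1,G_2),\qquad f(a_1,a_2):=\min\left(a_2,\frac{2a_1+a_2}3\right),
\]
where the $G_r=W^r_3(1)/6$ are independent $\mathcal N(0,5/36)$ variables.

Let $M_r=N^r_3(n)$ and $Z_n^0=(f(M_1,M_2)-n/6)/\sqrt n$. Since $f$ is monotone, the Berry--Esseen theorem can be applied to one coordinate at a time, and gives $\mathcal K(Z_n^0,Z)\le C/\sqrt n$. Let $\varphi=\arctan$. For any $V$ and $V'$, the difference $|\E\varphi(V)-\E\varphi(V')|$ is at most $\pi\mathcal K(V,V')$ and at most $\mathcal W_1(V,V')$. It is therefore enough to prove that, for large $n$,
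\begin{equation}\label{goal}
\E\varphi(Z_n)-\E\varphi(Z_n^0)\ge cn^{-1/4}.
\end{equation}

\subsubsection{Two competing subsequences}

Let $\ell=\lfloor n^{2/3}\rfloor$ and $M'_r=M_r-N^r_3(\ell)+\ell/6$. Define $Z_n'$ as $Z_n^0$, with $M'_r$ in place of $M_r$. Set
\[
j_0=\min\left(\left\lfloor\tfrac23(M_2'-M_1')_+\right\rfloor,\lfloor\ell/12\rfloor\right),\qquad T_1=3j_0,\qquad T_2=12j_0.
\]
Both $Z'_n$ and $j_0$ depend only on the letters in positions greater than $\ell$. For $a\in\{1,2\}$, let
\[
\eta^r_a=\frac{S^r_a(T_r)-S^r_3(T_r)}6,\qquad\chi_a=\frac{2\eta^1_a+\eta^2_a}3,\qquad\chi=\max(\chi_1,\chi_2).
\]

We now work on $\Omega_n$, with $q=1$ and $n$ large, and use \eqref{modS} repeatedly. It gives $M_r-M_r'=O(n^{1/3}\log n)$ and $M_2'-M_1'=O(\sqrt n\log n)$. So the truncation at $\lfloor\ell/12\rfloor$ is inactive, and $\eta^r_a=O(n^{1/4}\log n)$. Fix $a$, and let
\[
j^*=\tfrac23\left(M_2+\eta^2_a-M_1-\eta^1_a\right),\qquad j=\lfloor j^*_+\rfloor=j_0+O(n^{1/3}\log n).
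\]
Let $\tau^r$ be the first time at which $N^r_a$ equals $j$, so that $\tau^r=j/p^r_a-S^r_a(\tau^r)$. This identity first gives $\tau^r=O(\sqrt n\log n)$, so that $\tau^r\le n$. It then gives $\tau^r=T_r+O(n^{1/3}\log n)$. Consequently,
\[
N^r_3(\tau^r)=\frac{\tau^r+S^r_3(\tau^r)}6=\frac j{6p^r_a}-\eta^r_a+O(n^{1/6}\log n).
\]
The word made of $j$ letters $a$ followed by $\min_r(M_r-N^r_3(\tau^r))$ letters $3$ is a common subsequence. Hence
\[
LCI_n\ge\min\left(M_1+\eta^1_a+\frac j2,\ M_2+\eta^2_a-j\right)-Cn^{1/6}\log n.
\]

If $j^*\ge0$, both terms in this minimum are within $1$ of $(2M_1+M_2)/3+\chi_a$. If $j^*<0$, the minimum equals $M_2+\eta^2_a$. In that case $j_0=O(n^{1/3}\log n)$, so $\eta^2_a$ and $\chi_a$ are $O(n^{1/6}\log n)$. In both cases $LCI_n\ge f(M_1,M_2)+\chi_a-Cn^{1/6}\log n$. Taking the better value of $a$,
\begin{equation}\label{gain}
Z_n\ge Z_n^0+n^{-1/2}\chi-Cn^{-1/3}\log n\qquad\text{on }\Omega_n.
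\end{equation}

\subsubsection{End of the proof}

The function $\varphi$ is increasing, with bounded first and second derivatives. On $\Omega_n$, we have $\chi=O(n^{1/4}\log n)$ and $Z_n^0-Z_n'=O(n^{-1/6}\log n)$. Everywhere, $|\chi|\le C\ell$. So \eqref{gain}, Taylor's formula and $\Pb(\Omega_n^c)\le C/n$ give
\[
\E\varphi(Z_n)-\E\varphi(Z_n^0)\ge n^{-1/2}\,\E[\varphi'(Z_n')\chi]-Cn^{-1/3}\log n.
\]
Condition on the letters in positions greater than $\ell$. Since $T_r\le\ell$, both $\chi_1$ and $\chi_2$ are then centered. Moreover,
\[
\chi_1-\chi_2=\tfrac13(N^1_1-N^1_2)(3j_0)+\tfrac23(N^2_1-N^2_2)(12j_0)
\]
is a sum of $15j_0$ independent, centered and bounded variables, with variances bounded below. We have $\chi=(\chi_1+\chi_2+|\chi_1-\chi_2|)/2$, and $\E|V|\ge(\E V^2)^{3/2}/(\E V^4)^{1/2}$ for any nonzero bounded $V$. Hence the conditional mean of $\chi$ is at least $c\sqrt{j_0}$. By the central limit theorem and Fatou's lemma,
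\[
\liminf_{n\to\infty}n^{-1/4}\,\E[\varphi'(Z_n')\chi]\ge c\,\E\left[\varphi'(Z)\sqrt{(G_2-G_1)_+}\right]>0.
\]
This proves \eqref{goal}.\qed

\section{Growing alphabets}\label{sec:grow}

Now $d$ is fixed, while $m$ and the distributions depend on $n$. Constants depend only on $d$ and on the number $\kappa$ below.

\subsection{Statement of the theorem}

Let $F_2$ be the GUE Tracy--Widom distribution.

\begin{thm}\label{tw}
Fix $\kappa>0$. Assume that for each $n$ there are a set $I$ of $k$ letters and a number $p$ such that
\begin{equation}\label{hyp1}
p^r_i=p\quad\text{for all }r\text{ and all }i\in I,\qquad\frac1d\sum_{r=1}^d\frac1{p^r_i}\ge\frac{1+\kappa}p\quad\text{for all }i\notin I.
\end{equation}
Assume also that, as $n\to\infty$,
\begin{equation}\label{hyp2}
k\to\infty,\qquad k^{17/3}(\log n)^3=o(np),\qquad mk^{1/6}(\log n)^2=o(\sqrt{np}).
\end{equation}
Then
\[
\frac{LCI_n-np-2\sqrt{npk/d}}{k^{-1/6}\sqrt{np/d}}\xRightarrow[n\to\infty]{}F_2.
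\]
In particular, for uniform letters with $m\to\infty$ and $m=o\big(n^{3/20}(\log n)^{-9/20}\big)$,
\[
\frac{LCI_n-n/m-2\sqrt{n/d}}{m^{-2/3}\sqrt{n/d}}\xRightarrow[n\to\infty]{}F_2.
\]
\end{thm}

When all the words have the same distribution, \eqref{hyp1} says that the largest probability has multiplicity $k$ and exceeds the other ones by a factor of at least $1+\kappa$.

\subsection{Proof of Theorem~\ref{tw}}

Reducing to a Brownian last passage problem by strong approximation is a known strategy for a single array or word \cite{BM,BS,BH10}. The difficulty here is that one path has to be good for all $d$ words at once.

Let $T=np$ and $I=\{i_1<\dots<i_k\}$. For a family $w=(w^r_j)_{r\le d,\,j\le k}$ of continuous functions and a \emph{path} $s=(0=s_0\le s_1\le\dots\le s_k=T)$, let
\[
H^r(w,s)=\sum_{j=1}^k\left(w^r_j(s_j)-w^r_j(s_{j-1})\right),
\]
and set
\[
\underline M(w)=\max_s\min_rH^r(w,s),\qquad\overline M(w)=\max_s\frac1d\sum_rH^r(w,s).
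\]
Finally, let $\hat S^r_j(t)=pS^r_{i_j}(t/p)=N^r_{i_j}(t/p)-t$. The two lemmas below are proved in the next subsections. We take $q=1$ in Lemma~\ref{coupling}, which applies since \eqref{hyp2} forces $m\le n$ for large $n$.

\begin{lem}\label{sandwich}
Let $\varepsilon_n=k^{5/4}T^{1/4}(\log n)^{3/4}+m(\log n)^2$. For $n$ large, on $\Omega_n$,
\[
\underline M(\hat S)-C\varepsilon_n\le LCI_n-T\le\overline M(\hat S)+C\varepsilon_n.
\]
\end{lem}

\begin{lem}\label{balance}
Let the $\beta^r_j$ be independent standard Brownian motions. For both $M=\underline M(\beta)$ and $M=\overline M(\beta)$,
\[
k^{1/6}\left(\sqrt{d/T}\,M-2\sqrt k\right)\xRightarrow[k\to\infty]{}F_2.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{tw}]
The processes $\beta^r_j(t)=\sqrt p\,B^r_{i_j}(t/p)$ are independent standard Brownian motions. By \eqref{kmt}, and since the increments of $B^r_0$ telescope along a path, on $\Omega_n$ we have
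\[
|H^r(\hat S,s)-H^r(\beta,s)|\le p|B^r_0(n)|+Ck(\log n)^2\qquad\text{for all }r,s.
\]
As $kp\le1$, the variance of $pB^r_0(n)$ is $pT\le T/k$. By \eqref{hyp2}, $\varepsilon_n=o(\sqrt T\,k^{-1/6})$. So Lemma~\ref{sandwich} places $LCI_n-T$ between $\underline M(\beta)$ and $\overline M(\beta)$, up to errors that are $o(\sqrt T\,k^{-1/6})$ in probability. Lemma~\ref{balance} concludes the proof. The uniform case is $k=m$, $p=1/m$.
\end{proof}

\subsection{Proof of Lemma~\ref{sandwich}}

\subsubsection{Preliminaries}

Let $\hat\omega$ be the largest of the moduli of continuity of the $\hat S^r_j$. By \eqref{modS}, $\hat\omega(h)\le C(\sqrt{h\log n}+(\log n)^2)$. Recall that $\hat S^r_j$ is constant after time $T$. So, by the Cauchy--Schwarz inequality and \eqref{hyp2}, there is $\rho=C\sqrt{kT\log n}$ such that
\begin{equation}\label{rho}
\sum_{j=1}^k|\hat S^r_j(\sigma_j)-\hat S^r_j(\alpha_j)|\le\rho
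\end{equation}
for every $r$ and all intervals $[\alpha_j,\sigma_j]\subset[0,\infty)$ with disjoint interiors. Furthermore, $\varepsilon_n=o(\rho)$, $\rho=o(T)$, and $k\hat\omega(C'\rho)=O(\varepsilon_n)$ for every constant $C'$.

\subsubsection{The lower bound}

Let $s$ be a path attaining $a:=\underline M(\hat S)$, and note that $|a|\le\rho$. Let $\eta=2k\hat\omega(3\rho)$, so that $\eta+1\le\rho$ for large $n$. Set
\[
c_k=\lfloor T+a-\eta\rfloor\ge0,\qquad c_j=\min(\lfloor s_j\rfloor,c_k)\quad\text{for }0\le j<k.
\]
Then $|c_j-s_j|\le2\rho$ for all $j$. Define $x\in\N^m$ by $x_{i_j}=c_j-c_{j-1}$ and $x_i=0$ for $i\notin I$. With $\sigma^r_0=0$ and $\sigma^r_j=p\tau^r_{i_j}(x)$, the identity \eqref{ident} reads
\[
c_j=\sigma^r_j+\sum_{l\le j}\left(\hat S^r_l(\sigma^r_l)-\hat S^r_l(\sigma^r_{l-1})\right).
\]
By \eqref{rho}, $|\sigma^r_j-s_j|\le3\rho$. The same identity with $j=k$ then gives
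\[
p\tau^r_m(x)=\sigma^r_k\le c_k-H^r(\hat S,s)+\eta\le c_k-a+\eta\le T.
\]
So $x$ is admissible, and $LCI_n\ge T+a-\eta-1$.

\subsubsection{The upper bound}

Let $x$ be admissible with $|x|=LCI_n$, and write $\tau^r_i=\tau^r_i(x)$. The letter $i_j$ occupies the rescaled interval $[\alpha^r_j,\sigma^r_j]:=[p\tau^r_{i_j-1},p\tau^r_{i_j}]\subset[0,T]$, and
\begin{equation}\label{active}
x_{i_j}=\sigma^r_j-\alpha^r_j+\hat S^r_j(\sigma^r_j)-\hat S^r_j(\alpha^r_j).
\end{equation}
Set
\[
\Gamma^r=T-\sum_j(\sigma^r_j-\alpha^r_j)\ge0,\qquad\Gamma=\frac1d\sum_r\Gamma^r,\qquad Q=\frac1d\sum_{r,j}\left(\hat S^r_j(\sigma^r_j)-\hat S^r_j(\alpha^r_j)\right).
\]
Then $\sum_{i\in I}x_i=T-\Gamma+Q$, and $|Q|\le\rho$.

For $i\notin I$, \eqref{modS} and the arithmetic--geometric mean inequality give
\[
x_i-C(\log n)^2\le(1+\kappa/2)\,p^r_i(\tau^r_i-\tau^r_{i-1}).
\]
Multiply by $p/p^r_i$, average over $r$, and use \eqref{hyp1}. With $\kappa'=\kappa/(2+2\kappa)$, this yields
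\[
x_i\le(1-\kappa')\,\frac pd\sum_r(\tau^r_i-\tau^r_{i-1})+C(\log n)^2.
\]
Since $p\sum_{i\notin I}(\tau^r_i-\tau^r_{i-1})\le\Gamma^r$, we obtain
\begin{equation}\label{up}
LCI_n\le T-\kappa'\Gamma+Q+Cm(\log n)^2.
\end{equation}
On the other hand, $LCI_n\ge\min_rN^r_{i_1}(n)\ge T-\rho$. Hence $\Gamma\le C\rho$, and $\Gamma^r\le d\Gamma\le C\rho$ for each $r$.

Consider the path with $s_0=0$, $s_k=T$ and $s_j=\min(T,x_{i_1}+\dots+x_{i_j})$ for $0<j<k$. For such $j$, both $\sigma^r_j$ and $\alpha^r_{j+1}$ are within $\Gamma^r$ of $\sum_{l\le j}(\sigma^r_l-\alpha^r_l)$. By \eqref{active} and \eqref{rho}, this last sum, which lies in $[0,T]$, is within $\rho$ of $s_j$. Also, $\alpha^r_1\le\Gamma^r$ and $T-\sigma^r_k\le\Gamma^r$. Therefore $Q\le\overline M(\hat S)+2k\hat\omega(C\rho)$, and \eqref{up} completes the proof.\qed

\subsection{Proof of Lemma~\ref{balance}}

By scaling, we may take $T=k$. We must then show that $(\sqrt d\,M-2k)/k^{1/3}\Rightarrow F_2$. Below, $O_P$ denotes a bound in probability as $k\to\infty$, and $\|\cdot\|_2$ is the Euclidean norm.

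\subsubsection{Maximizing in a given direction}

For $\ell$ independent standard Brownian motions on $[0,\ell]$, let $G_\ell$ be the maximum, over all paths, of the sum of the increments. By \cite{Bar,GTW}, $G_\ell/\sqrt\ell$ is distributed as the largest eigenvalue of an $\ell\times\ell$ GUE matrix with entries of unit variance. So, by \cite{TW},
\begin{equation}\label{gue}
(G_\ell-2\ell)/\ell^{1/3}\Rightarrow F_2.
\end{equation}
Let $\theta=\one/\sqrt d$. The processes $\theta\cdot\beta_j$ are independent standard Brownian motions, so $\sqrt d\,\overline M(\beta)$ has the law of $G_k$. This proves the claim for $\overline M$. Since $\underline M\le\overline M$, it remains to bound $\underline M$ from below.

Consider a block of $\ell$ consecutive indices $j$ and a time interval of length $\ell$. Let $H(s)\in\R^d$ be the vector of sums of increments along a path $s$ crossing this block. For a unit vector $\nu\in\R^d$, let $s(\nu)$ be the lexicographically smallest maximizer of $\nu\cdot H(s)$. This path is a function of the processes $\nu\cdot\beta_j$, which are independent of the projections of the $\beta_j$ on $\nu^\perp$. So $H(s(\nu))$ has the law of $G_\ell\,\nu+\sqrt\ell\,\mathcal N$, where $\mathcal N$ is an independent standard Gaussian vector of $\nu^\perp$. By \eqref{gue},
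\begin{equation}\label{tilt}
H(s(\nu))=2\ell\nu+\zeta,\qquad\nu\cdot\zeta=O_P(\ell^{1/3}),\qquad\|\zeta\|_2=O_P(\ell^{1/2}).
\end{equation}
The laws of $\nu\cdot\zeta$ and $\|\zeta\|_2$ do not depend on $\nu$. Hence \eqref{tilt} also holds for a random $\nu$ that is independent of the block.

\subsubsection{Balancing the words}

Let $k_1=\lfloor k^{3/4}\rfloor$, $k_2=\lfloor k^{1/2}\rfloor$ and $k_0=k-k_1-k_2$. Split the indices $1,\dots,k$, and also the interval $[0,k]$, into three consecutive parts of sizes $k_0,k_1,k_2$. This gives three independent blocks, and three paths crossing them concatenate into a single path.

In block $0$, use $s(\theta)$. Its contribution is $G\theta+\xi_0$, where $G$ has the law of $G_{k_0}$, $\xi_0\perp\theta$ and $\|\xi_0\|_2=O_P(k_0^{1/2})$. The vector $\xi_0$ measures the imbalance between the words, and the other two blocks are used to cancel it.

For $l=1,2$, suppose that the sum of the previous contributions has projection $\xi_{l-1}$ on $\theta^\perp$, with $\|\xi_{l-1}\|_2=O_P(k_{l-1}^{1/2})$. Since $k_{l-1}^{1/2}=o(k_l)$, we have $\|\xi_{l-1}\|_2\le2k_l$ with probability tending to one. On this event, let
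\[
\nu_l=\gamma_l\,\theta-\frac{\xi_{l-1}}{2k_l},\qquad\gamma_l=\sqrt{1-\frac{\|\xi_{l-1}\|_2^2}{4k_l^2}},
\]
and otherwise let $\nu_l=\theta$. This is a unit vector independent of block $l$, in which we use $s(\nu_l)$. By \eqref{tilt}, on the above event the contribution of block $l$ is
\[
2k_l\gamma_l\,\theta-\xi_{l-1}+\zeta_l.
\]
So the new imbalance $\xi_l$ is the projection of $\zeta_l$ on $\theta^\perp$, and $\|\xi_l\|_2=O_P(k_l^{1/2})$.

Next, $0\le1-\gamma_l\le\|\xi_{l-1}\|_2^2/(4k_l^2)$ and $\|\theta-\nu_l\|_2\le\|\xi_{l-1}\|_2/k_l$. Writing $\theta\cdot\zeta_l=\nu_l\cdot\zeta_l+(\theta-\nu_l)\cdot\zeta_l$, we see that the component along $\theta$ of the contribution of block $l$ is
\[
2k_l+O_P\left(\frac{k_{l-1}}{k_l}+k_l^{1/3}+\sqrt{\frac{k_{l-1}}{k_l}}\right)=2k_l+O_P(k^{1/4}).
\]

\subsubsection{End of the proof}

The final imbalance satisfies $\|\xi_2\|_2=O_P(k^{1/4})$. The concatenated path $s$ therefore has
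\[
\sqrt d\,H^r(\beta,s)=G+2k_1+2k_2+O_P(k^{1/4})\qquad\text{for every }r.
\]
Thus $\sqrt d\,\underline M(\beta)-2k\ge G-2k_0-O_P(k^{1/4})$. Since $k_0/k\to1$, \eqref{gue} shows that the right-hand side, divided by $k^{1/3}$, converges in distribution to $F_2$. Together with the upper bound by $\overline M$, this proves the lemma.\qed

\section{Consistency with previous results and generalizations}\label{sec:gen}

\subsection{Two words, and words with identical distributions}\label{sec:two}

Let $d=2$, and let $I$ be the set of letters $i$ such that $u_i>0$ for some $u\in L$. By complementary slackness, every $y\in D$ satisfies $y_1/p^1_i+y_2/p^2_i=1$ for $i\in I$, and $y_r=0$ whenever $t^r_m(u)<1$ for some $u\in L$. The three cases of \cite{DH1} correspond to three descriptions of $D$.
\begin{itemize}
\item In Case a), some $u\in L$ has $t^2_m(u)<1$. Then $D=\{(\emax,0)\}$, and only the first word appears in \eqref{defZ}.
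\item In Case b1), both constraints are equalities on $L$, and $p^1_i=p^2_i=\emax$ on $I$. Then $D$ is a segment of the line $y_1+y_2=\emax$. In the notation of \cite{DH1}, its endpoints are $\emax(t_X,s_X)$ and $\emax(s_Y,t_Y)$.
\item In Case b2), both constraints are equalities on $L$, and the vectors $(1/p^r_i)_{i\in I}$, $r=1,2$, are linearly independent. Then $D$ is a single point, denoted by $(s,t)$ in \cite{DH1}.
\end{itemize}
In each case, \eqref{defZ} is the functional of Theorem~\ref{old1}, whose increments $V_i$ are those of $p^r_iW^r_i$.

Next, let $d$ be arbitrary and let all the words have the same distribution, with largest probability $p$ of multiplicity $k$. Then $D=\{y\in\R_+^d:|y|=p\}$. In the notation of Section~\ref{sec:grow}, with $T=1$ and $\beta^r_j=B^r_{i_j}$,
\[
Z/\sqrt p=\max_s\min_r\left(H^r(\beta,s)-\sqrt p\,B^r_0(1)\right)=\underline M(\beta)+O_P(k^{-1/2}).
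\]
The two variables in Lemma~\ref{balance} are ordered and have the same limit, so their difference tends to zero in probability. Hence, as $k\to\infty$,
\[
Z/\sqrt p=\lambda_k/\sqrt d+o_P(k^{-1/6}),
\]
where $\lambda_k=\sqrt d\,\overline M(\beta)$ is distributed as the largest eigenvalue of a $k\times k$ GUE matrix. So the random matrix representation conjectured in \cite{DH1} holds asymptotically, with an error smaller than the fluctuations. We make no claim about an exact representation for fixed $k$.

\subsection{The order of the letters}

The constant $\emax$ does not depend on how the alphabet is ordered. Whether the same is true of the law of $Z$ in Case b2) is left open in \cite[Section 2.1]{DH1}.

\begin{prop}
In Case b2), the law of $Z$ can depend on the order of the letters.
\end{prop}

\begin{proof}
Take three letters $a,b,c$ for which $(1/p^1_i,1/p^2_i)$ equals $(9,11)$, $(12,8)$ and $(14,6)$ respectively. Spread the remaining mass of each distribution equally over eight further letters, which then have probabilities below $1/10$. The vector $y=(1/20,1/20)$ is dual feasible, with equality exactly for $a,b,c$. By complementary slackness, $D=\{y\}$, and $L$ consists of the vectors supported on $\{a,b,c\}$ with
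\[
(u_a,u_b,u_c)=(1-h)\left(\tfrac1{15},\tfrac1{30},0\right)+h\left(\tfrac2{25},0,\tfrac1{50}\right),\qquad h\in[0,1].
\]
This is Case b2), and $Z=\max_hG(h)$ for a centered Gaussian process $G$.

Let $J^r_i(h)=[t^r_{i-1}(u),t^r_i(u)]$. Write $W^r_i=B^r_i/\sqrt{p^r_i}-B^r_0$. The terms in $B^r_0$ telescope to $B^r_0(1)$, which does not depend on $h$. So
\[
\E(G(h)-G(h'))^2=\frac1{400}\sum_{r,i}\frac{\mathrm{Leb}\big(J^r_i(h)\,\triangle\,J^r_i(h')\big)}{p^r_i}.
\]
As $h$ goes from $0$ to $1$, the length of $J^r_b$ decreases linearly from $\mu_r$ to $0$, and that of $J^r_c$ increases linearly from $0$ to $\mu'_r$. Here $(\mu_1,\mu_1')=(2/5,7/25)$ and $(\mu_2,\mu_2')=(4/15,3/25)$.

For the order $a<b<c$, each family of intervals is nested. The symmetric differences for $a,b,c$ have measures $|h-h'|$ times $\mu_r-\mu_r'$, $\mu_r$ and $\mu_r'$. For the order $b<a<c$, the last two values are unchanged. But now both endpoints of $J^r_a$ move to the left, over disjoint ranges since $\mu_r+\mu_r'<1$, so the first value becomes $\mu_r+\mu_r'$.

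For each order, $G-G(0)$ is thus a Brownian motion with some variance $\sigma^2$, and $\E Z=\sigma\sqrt{2/\pi}$. The value of $\sigma$ is strictly larger for the second order.
\end{proof}

\subsection{Dependent letters and blocks}

Since Lemma~\ref{key} is deterministic, it also gives the extension to dependent letters and dependent words that is anticipated at the end of \cite{DH1}.

\begin{thm}
Let the $d$ words have an arbitrary joint law, and let $p^1,\dots,p^d$ be fixed positive probability vectors. If $n^{-1/2}S(n\,\cdot)\Rightarrow W$ in $C([0,1],\R^{dm})$, then $Z_n\Rightarrow\Psi(W)$.
\end{thm}

\begin{proof}
Tightness gives $R=O_P(\sqrt n)$ and $\omega(CR)=o_P(\sqrt n)$. The result follows from Lemma~\ref{key} and the continuity of $\Psi$.
\end{proof}

By the functional central limit theorem for Markov chains, this applies whenever $(X^1_j,\dots,X^d_j)_{j\ge1}$ is a function of an irreducible finite Markov chain, provided every letter has positive stationary probability in every word. Markov and hidden Markov words are thus covered.

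Finally, the proofs of Lemmas~\ref{lp}, \ref{key} and \ref{anti} never use that the successive blocks carry distinct letters. So Theorem~\ref{main} also holds for common subsequences of the form $\alpha(1)^{x_1}\cdots\alpha(l)^{x_l}$, for any fixed sequence of letters $\alpha(1),\dots,\alpha(l)$, with $p^r_{\alpha(i)}$ and $W^r_{\alpha(i)}$ in place of $p^r_i$ and $W^r_i$.

\section*{Appendix: proof of Lemma~\ref{anti}}

We use Nazarov's inequality \cite{Naz}, in the form proved in \cite{CCK}. If $(Y_1,\dots,Y_N)$ is a centered Gaussian vector whose coordinates have variances at least $\sigma^2>0$, then for all $v\in\R^N$ and $\delta>0$,
\[
\Pb(Y_j\le v_j+\delta\text{ for all }j)-\Pb(Y_j\le v_j\text{ for all }j)\le\frac\delta\sigma\left(\sqrt{2\log N}+2\right).
\]

Let $L'\subset L$ be an $\varepsilon^5$-net of $L$ with at most $C\varepsilon^{-5m}$ points, and let $Z'=\max_{u\in L'}g(A(W,u))\le Z$. The $2/5$-H\"older norm of $W$ is integrable, so $\E(Z-Z')\le C\varepsilon^2$ and $\Pb(Z-Z'>\varepsilon)\le C\varepsilon$. It therefore suffices to bound $\Pb(z-\varepsilon<Z'\le z+\varepsilon)$.

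For $b\in\R^d$, let
\[
F(b)=\Pb\left(g(A(W,u)-b)\le0\text{ for all }u\in L'\right),
\]
so that $\Pb(Z'\le z)=F(z\one/\emax)$. Fix $r$ and the coordinates of $b$ other than $b_r$, and condition on the $W^{r'}$, $r'\ne r$. As $g$ is continuous and nondecreasing, the event defining $F(b)$ takes the form
\[
\{A^r(W,u)\le v_u+b_r\text{ for all }u\in L'\},
\]
with thresholds $v_u\in[-\infty,+\infty]$ that do not depend on $b_r$. If some $v_u$ equals $-\infty$, this event is empty for every $b_r$. Constraints with $v_u=+\infty$ can be dropped. The variables $A^r(W,u)$ are jointly Gaussian, centered, independent of the conditioning, and
\[
\mathrm{Var}\,A^r(W,u)=\sum_i\frac{u_i}{p^r_i}\left(\frac1{p^r_i}-1\right)\ge\emax\min_i(1-p^r_i)>0.
\]
By Nazarov's inequality, increasing $b_r$ by $2\varepsilon/\emax$ increases $F(b)$ by at most $C\varepsilon\sqrt{\log(1/\varepsilon)}$. Doing this successively for $r=1,\dots,d$, starting from $b=(z-\varepsilon)\one/\emax$, proves the lemma.\qed

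\end{document}
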